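\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^2_*}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the 2D Navier--Stokes equations with a point source or sink of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a viscous incompressible fluid in the plane with a point source or sink. We prove global existence and uniqueness for every flux and every integrable initial vorticity, without smallness or symmetry assumptions. Suction at the rate $4\pi\nu$ is a sharp threshold. Below it the flow carries no point vortex, while at or above it the sink turns vorticity of one sign into a point vortex instantaneously, despite the viscosity. For every sink we also determine the large time behaviour of all these solutions. They converge to an explicit self-similar vortex below the threshold, and to a steady spiral flow otherwise.
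\end{abstract}

\section*{Introduction}

In this paper we study a fluid of viscosity $\nu$ which fills the plane and is withdrawn at the origin at a constant rate $Q$. Negative values of $Q$ correspond to a source. We set
\[
\kappa=\frac{Q}{2\pi\nu}\neq0,\qquad \Rs=\R^2\setminus\{0\},\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\]
and we choose units in which $\nu=1$. In terms of the vorticity $\omega$, the Navier--Stokes equations read
\begin{equation}\label{NS}
\begin{aligned}
&\partial_t\omega+\div(u\omega)=\Delta\omega &&\text{for }x\in\Rs,\\
&u=-\kappa\frac{x}{|x|^2}+\gamma(t)K+K*\omega &&\text{for }x\in\Rs,\\
&\gamma(t)=\gamma^{in}+\int\omega^{in}-\int\omega(t).
\end{aligned}
\end{equation}
Here $\gamma$ is the circulation around the origin, that is, the strength of a point vortex located there.

For a perfect fluid, sources and sinks of positive size were studied by Judovi\v{c} \cite{Jud}, and point sources and sinks in \cite{CS,Bra}. For a viscous fluid the difficulty is that the field $\kappa x/|x|^2$ has infinite energy and is invariant under the scaling of the equations. It is therefore a perturbation of the Laplacian only when $\kappa$ is small. Pukhnachev \cite{Puk} posed the evolution problem with a point source and solved initial-boundary value problems under restrictions on the data. Outside an obstacle, the stability of steady flows with flux and circulation has been proved under smallness assumptions \cite{Gui,Hig}. We know of no result for large flux and large non-symmetric data.

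When there is no flux, the theory in the plane is complete. Ben-Artzi \cite{BA} and Brezis \cite{Bre} proved well-posedness for integrable vorticity, and Gallay and Wayne \cite{GW} proved that every solution converges to an Oseen vortex. We extend the first result to sources and sinks of any strength (Theorem \ref{th:wp}) and the second to sinks of any strength (Theorem \ref{th:lt}). We also derive \eqref{NS} from flows with a small smooth source or sink, for all data if $\kappa<2$ and for vorticity of one sign if $\kappa>2$ (Theorem \ref{th:app}). We do not treat solid walls, nor the large time behaviour in the case of a source.

Uniqueness is proved by duality. The adjoint equation has just enough regularity at the origin to compensate for the singularity of the vorticity, once the nonlinear term is symmetrized as in \cite{Del,Sch}. Existence for $0<\kappa<2$ rests on a comparison principle of symmetrization type, in the spirit of \cite{ALT}. For large times we follow the rescaling method of Carpio \cite{Car}. To identify the limit we use an idea of Gallagher, Gallay and Lions \cite{GGL}, who characterized the Oseen vortex by combining symmetrization with the identity for the second moment.

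\section{Formal derivation of the system}

Let $u$ be given by the second line of \eqref{NS} and let $\Gamma=\gamma+\int\omega$. The circulation of $u$ on the circle of radius $r$ is $\Gamma-\int_{|x|>r}\omega$. Integrating the momentum equation along this circle, we see that the pressure is single valued exactly when the time derivative of this circulation equals $\oint_{|x|=r}(\partial_r\omega-\omega\,u\cdot n)$. By the vorticity equation this means that $\Gamma$ is constant, which is the last line of \eqref{NS}.

The critical value $\kappa=2$, familiar from Hamel's steady flows \cite{Ham}, can be read on radial solutions. These satisfy the linear equation
\begin{equation}\label{lin}
\partial_t\omega=\Delta\omega+\frac{\kappa}{r}\partial_r\omega,\qquad r=|x|,
\end{equation}
associated with the Bessel process of dimension $2-\kappa$. The steady solution without flux of vorticity is $r^{-\kappa}$, which is locally integrable if and only if $\kappa<2$. In this range we have the self-similar solution
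\begin{equation}\label{G}
G(t,x)=\frac{c_\kappa}{t}\Big(\frac{|x|}{\sqrt t}\Big)^{-\kappa}e^{-|x|^2/4t},\qquad \int G=1,\qquad \int|x|^2G=(4-2\kappa)t,
\end{equation}
where $c_\kappa$ is the normalizing constant.

We also set
\[
\sigma=\frac{\kappa+\sqrt{\kappa^2+4}}{2},\qquad p_\kappa=\frac{2}{\min\{\sigma,2\}}.
\]
The numbers $\sigma$ and $-1/\sigma$ are the roots of $s^2-\kappa s-1$. Equation \eqref{lin} has the dipole solution $r^{-\sigma}\cos\theta$, which we exclude by asking that $\omega\in L^p$ for some $p>p_\kappa$. This condition allows $G$, because $p_\kappa<2/\kappa$ for $0<\kappa<2$.

\section{Definition of solution and main results}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and
\begin{gather*}
\calL_\gamma\varphi=\Delta\varphi+\Big(-\kappa\frac{x}{|x|^2}+\gamma K\Big)\cdot\nabla\varphi,\\
\langle f,g\rangle_\varphi=\iint H_\varphi(x,y)f(x)g(y)\,dx\,dy,\qquad
H_\varphi=\tfrac12K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big).
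\end{gather*}
The kernel $H_\varphi$ is symmetric and bounded by $\|\nabla^2\varphi\|_\infty$. For $f\in L^1\cap L^\infty$ we have $\langle f,f\rangle_\varphi=\int f\,(K*f)\cdot\nabla\varphi$.

\begin{definition}
Let $\omega^{in}\in L^1(\R^2)$, $\gamma^{in}\in\R$ and $\Gamma=\gamma^{in}+\int\omega^{in}$. A couple $(\omega,\gamma)$ is a \emph{weak solution} of \eqref{NS} if
\[
\omega\in C([0,\infty);L^1)\cap L^\infty_{loc}((0,\infty);L^p)\quad\text{for some }p>p_\kappa,
\]
if $\omega(0)=\omega^{in}$ and $\gamma=\Gamma-\int\omega$, and if
\[
\frac{d}{dt}\int\omega\varphi=\int\omega\,\calL_\gamma\varphi+\langle\omega,\omega\rangle_\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Rs).
\]
For $\kappa<2$ a weak solution is called \emph{admissible} if $\gamma\equiv0$. For $\kappa\ge2$ every weak solution is called admissible.
\end{definition}

The condition $\gamma\equiv0$ is justified by Theorem \ref{th:app} below.

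We shall use a larger class of test functions. Suppose that $\varphi$, $\partial_t\varphi$, $\nabla\varphi$, $\nabla^2\varphi$ are bounded and continuous on $[t_1,t_2]\times\R^2$, and that $\varphi(t,x)=c(t)$ for $x$ near $0$. Testing with $\varphi-c$, cut off at infinity, and using that $\Gamma$ is constant, we obtain
\begin{equation}\label{W}
\Big[\int\omega\varphi+\gamma c\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\Big(\int\omega(\partial_t+\calL_\gamma)\varphi+\gamma c'+\langle\omega,\omega\rangle_\varphi\Big)dt .
\end{equation}

\begin{theorem}\label{th:wp}
Let $\kappa\ne0$, $\omega^{in}\in L^1(\R^2)$ and $\gamma^{in}\in\R$, with $\gamma^{in}=0$ if $\kappa<2$. Then \eqref{NS} has a unique admissible solution. For every $T$ it depends continuously on the data in $C([0,T];L^1)$.

If $\kappa\ge2$ and $\omega^{in}\ge0$ is not identically zero, then $\gamma$ is strictly increasing on $[0,\infty)$.
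\end{theorem}

Thus a solution without point vortex exists for all $\omega^{in}\in L^1$ if and only if $Q<4\pi\nu$.

\begin{theorem}\label{th:lt}
Let $\kappa>0$ and let $(\omega,\gamma)$ be any admissible solution.
\begin{itemize}
\item[(i)] If $\kappa<2$, then $\|\omega(t)-\Gamma G(t)\|_1\to0$ as $t\to\infty$.
\item[(ii)] If $\kappa\ge2$, then $\|\omega(t)\|_1\to0$ and $\gamma(t)\to\Gamma$. In particular $u(t)$ converges in weak $L^2$ to the steady flow $-\kappa x/|x|^2+\Gamma K$.
\end{itemize}
If moreover $0\not\equiv\omega^{in}\ge0$ and $I=\int|x|^2\omega^{in}<\infty$, then
\[
\|\omega(t)-\Gamma G(t)\|_1\le C_\kappa\Gamma\Big(\frac{I}{\Gamma t}\Big)^{\frac{2-\kappa}{4-\kappa}}\ \text{ if }\kappa<2,
\qquad
\|\omega(t)\|_1\le\frac{I}{(2\kappa-4)t}\ \text{ if }\kappa>2,
\]
where $C_\kappa$ depends only on $\kappa$.
\end{theorem}

Here weak $L^2$ is the space $L^{2,\infty}$. We use freely the local estimates and the maximum principles for linear parabolic equations with bounded coefficients, for which we refer to \cite{LSU,Lie}.

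\section{Approximate problem}

Let $\xi\in C_c^\infty(B_1)$ be radial and nonnegative, with integral one. Set $\xi_\eps=\eps^{-2}\xi(\cdot/\eps)$ and $b_\eps=(x/|x|^2)*\xi_\eps$. Then $\div b_\eps=2\pi\xi_\eps$, and outside $B_\eps$ we have $b_\eps=x/|x|^2$ and $K*\xi_\eps=K$. We fix any $\omega_\eps^{in}\in C_c^\infty(\R^2)$ converging to $\omega^{in}$ in $L^1$.

The Navier--Stokes equations with the smooth constraint $\div u_\eps=-2\pi\kappa\xi_\eps$ have the vorticity form
\begin{equation}\label{A}
\partial_t\omega_\eps+\div(u_\eps\omega_\eps)=\Delta\omega_\eps,\qquad u_\eps=-\kappa b_\eps+K*\omega_\eps\qquad\text{in }\R^2 .
\end{equation}

\begin{theorem}\label{th:app}
Let $\omega_\eps$ solve \eqref{A} with datum $\omega^{in}_\eps$, and let $(\omega,\gamma)$ be the admissible solution with data $(\omega^{in},0)$.
\begin{itemize}
\item[(i)] If $\kappa<2$, then $\omega_\eps\to\omega$ in $C([0,T];L^1)$ for every $T$.
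\item[(ii)] If $\kappa>2$ and $\omega_\eps^{in}\ge0$, then $\omega_\eps(t)$ converges narrowly to $\omega(t)+\gamma(t)\delta_0$ for every $t$.
\end{itemize}
\end{theorem}

To construct solutions for $\kappa\ge2$ we use instead the system
\begin{equation}\label{B}
\partial_t\omega_\eps+u_\eps\cdot\nabla\omega_\eps=\Delta\omega_\eps,\qquad
u_\eps=-\kappa b_\eps+K*(\omega_\eps+\gamma_\eps\xi_\eps),\qquad \gamma_\eps=\Gamma-\int\omega_\eps .
\end{equation}
In both systems $\|\omega_\eps\|_1$ is nonincreasing and $\|\omega_\eps\|_\infty$ grows at most exponentially. Hence, for fixed $\eps$, the usual fixed point argument gives a global smooth solution which decays rapidly at infinity.

\subsection{Uniform bounds}

Both systems have the form
\begin{equation}\label{L}
\partial_tf+\div(uf)=\Delta f-2\pi j\kappa\,\xi_\eps f,\qquad u=-\kappa b_\eps+K*\Omega,
\end{equation}
where either $j=0$, or $j=1$ and $\kappa>0$. In this subsection $f$ and $\Omega$ are smooth and rapidly decaying, with $\|f(0)\|_1\le M$ and $\|\Omega(t)\|_1\le M$. Constants depend only on $\kappa$ and $M$ unless indicated otherwise. For given $u$, equation \eqref{L} preserves positivity and is a contraction in $L^1$.

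\begin{lemma}\label{lem:away}
For $\eps\le\rho\le\sqrt{t/2}$,
\begin{equation}\label{L4}
\|f(t)\|_{L^4(|x|>4\rho)}\le C\rho^{-3/2}.
\end{equation}
For $2\eps^2\le t\le R^2/8$,
\begin{equation}\label{tight}
\int_{|x|>2R}|f(t)|\le\int_{|x|>R}|f(2\eps^2)|+C(t/R^2)^{1/4}.
\end{equation}
For $h\in C_c^\infty(\Rs)$ supported outside $B_\eps$,
\begin{equation}\label{init}
\|f(t)-f(0)\|_1\le2\|f(0)-h\|_1+C_ht .
\end{equation}
\end{lemma}

\begin{proof}
To prove \eqref{L4} we may assume by scaling that $\rho=1$. Let $R\in\{1,2\}$. Suppose that, on a time interval of length one, $g\ge0$ satisfies $\partial_tg+u\cdot\nabla g\le\Delta g$ for $|x|>R$, and $\int_{|x|>R}g\le A$. Let $\chi$ be a cut-off equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, and set $z=\chi^7g$. The field $u$ is divergence free outside $B_1$ and is bounded in $L^{3/2}(B_4\setminus B_1)$. Multiplying by $\chi^{14}g$ we get
\[
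\frac12\frac{d}{dt}\|z\|_2^2+\|\nabla z\|_2^2\le C\int_{B_{2R}\setminus B_R}(1+|u|)\chi^{12}g^2\le C\|\chi^6g\|_6^2 .
\]
Since $\chi^6g=g^{1/7}z^{6/7}$, the H\"older and Gagliardo--Nirenberg inequalities give
\[
\|\chi^6g\|_6\le A^{1/7}\|z\|_{36}^{6/7}\le CA^{1/6}\|\nabla z\|_2^{5/6}.
\]
By Young's inequality and Nash's inequality $\|z\|_2^2\le CA\|\nabla z\|_2$, the function $Y=\|z\|_2^2$ satisfies $Y'\le CA^2-cA^{-2}Y^2$. Hence $Y\le CA^2$ at the end of the interval. We apply this first with $g=|f|$, $R=1$, and then with $g=f^2$, $R=2$. This gives \eqref{L4}.

For \eqref{tight} we test the inequality satisfied by $|f|$ with the same cut-off $\chi$, now for general $R$. By \eqref{L4}, at time $\tau\in[2\eps^2,t]$,
\[
\frac{d}{d\tau}\int\chi|f|\le\frac{C}{R^2}+\frac CR\|f\|_{L^4(|x|>R)}\|K*\Omega\|_{L^{4/3}(B_{2R})}\le\frac C{R^2}+\frac{C}{R^{1/2}\tau^{3/4}} .
\]
Finally, $f-h$ solves \eqref{L} with the source term $\Delta h-u\cdot\nabla h$, whose $L^1$ norm is at most $C_h$. This gives \eqref{init}.
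\end{proof}

To control $f$ near the origin, we write $f\prec g$ when
\[
\int(|f|-\lambda)_+\le\int(g-\lambda)_+\qquad\text{for all }\lambda\ge0 .
\]
Integrating against $\lambda^{p-2}d\lambda$ shows that $f\prec g$ implies $\|f\|_p\le\|g\|_p$.

\begin{lemma}\label{lem:near}
The estimate
\begin{equation}\label{Lp}
\|f(t)\|_p\le C_p\,t^{1/p-1}\|f(0)\|_1
\end{equation}
holds in the following cases.
\begin{itemize}
\item[(a)] $1\le p\le\infty$, and either $j=0$, $\kappa<0$ or $j=1$, $\kappa>0$.
\item[(b)] $j=0$, $0<\kappa<2$ and $1\le p<2/\kappa$. In this case $f(t)\prec\|f(0)\|_1G(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $p\ge2$ we have
\[
\frac{d}{dt}\int|f|^p+\frac{4(p-1)}p\int\big|\nabla|f|^{p/2}\big|^2=2\pi\kappa(p-1-jp)\int\xi_\eps|f|^p\le0 .
\]
Nash's argument \cite{Nash}, iterated over $p=2^k$, gives \eqref{Lp} as for the heat equation.

(b) It is enough to prove the domination. Replacing $f(0)$ by $|f(0)|$, we may assume $f\ge0$ and $m=\int f>0$. Fix $\eta,T>0$ and set
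\[
g=(m+\eta)e^{\eta t}G,\qquad F(t,\lambda)=\int(f-\lambda)_+,\qquad \bar F(t,\lambda)=\int(g-\lambda)_+ .
\]
Let $\Lambda$ be the maximum of $f$ for $t\le T$. Both $F$ and $\bar F$ are continuous on $[0,T]\times[0,\Lambda]$ if we set $\bar F(0,\lambda)=m+\eta$. We have $F<\bar F$ for $t=0$, for $\lambda=0$ and, since $G$ is unbounded, for $\lambda=\Lambda$.

Suppose that equality occurs for the first time at a point $(t,\lambda)$. Then the convex function $F(t,\cdot)$ is touched from above at $\lambda$ by a smooth function. Therefore $|\{f=\lambda\}|=0$ and $|\{f>\lambda\}|=\pi R^2$, where $B_R=\{g>\lambda\}$. Let $D=|\partial_rg(t,R)|>0$ and $V(h)=|\{\lambda<f\le\lambda+h\}|$. Since $\partial_\lambda^2\bar F=2\pi R/D$,
\[
\int_0^hV=F(t,\lambda+h)-F(t,\lambda)+\pi R^2h\le\frac{\pi R}{D}h^2+o(h^2).
\]
Hence $V(h)\le(2\pi R/D+o(1))h$ along a sequence $h\to0$. The coarea formula and the isoperimetric inequality give
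\[
\int_{\{\lambda<f<\lambda+h\}}|\nabla f|\ge(2\pi R-o(1))h .
\]
By the Cauchy--Schwarz inequality along this sequence,
\[
-\int_{\{f>\lambda\}}\Delta f=\lim_{h\to0}\frac1h\int_{\{\lambda<f<\lambda+h\}}|\nabla f|^2\ge2\pi RD .
\]
Moreover $\int\div(u(f-\lambda)_+)=0$, so that
\[
-\int_{\{f>\lambda\}}\div(uf)=-\lambda\int_{\{f>\lambda\}}\div u\le2\pi\kappa\lambda .
\]
Thus $\partial_tF=\int_{\{f>\lambda\}}\partial_tf\le-2\pi RD+2\pi\kappa\lambda$. On the other hand \eqref{G} gives
\[
\partial_t\bar F=\eta\int_{B_R}g-2\pi RD+2\pi\kappa\lambda>\partial_tF,
\]
which is impossible at a first contact. We conclude by letting $\eta\to0$.
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{lem:comp}
Let $u_\eps$ be the velocity of \eqref{A} or \eqref{B}. Let $f_\eps$ solve \eqref{L} with $u=u_\eps$ and datum $\omega_\eps^{in}$, in one of the cases of Lemma \ref{lem:near}. Then every sequence $\eps\to0$ has a subsequence along which $f_\eps$ converges in $C([0,T];L^1)$ for all $T$, and locally uniformly in $(0,\infty)\times\Rs$.
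\end{lemma}

\begin{proof}
By \eqref{L4} for $\omega_\eps$ and the $L^1$ bound, $u_\eps$ is uniformly bounded on compact subsets of $(0,\infty)\times\Rs$. There $\partial_tf_\eps-\Delta f_\eps=-\div(u_\eps f_\eps)$, and $u_\eps f_\eps$ is locally bounded in $L^\infty_tL^4_x$. Hence $f_\eps$ is locally bounded in a H\"older space. The mass near the origin is controlled by \eqref{Lp}, small times by \eqref{init}, and the mass at infinity by \eqref{tight} and \eqref{init}. The Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

\begin{proposition}\label{prop:ex}
For the data of Theorem \ref{th:wp} there is an admissible solution with the following properties. The constants depend on the data only through a bound for $|\gamma^{in}|+\|\omega^{in}\|_1$.
\begin{itemize}
\item[(P1)] $\|\omega(t)\|_1$ is nonincreasing, and $\omega\ge0$ if $\omega^{in}\ge0$. Estimate \eqref{Lp} holds for $p<2/\kappa$ if $0<\kappa<2$, and for all $p\le\infty$ otherwise.
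\item[(P2)] On each compact subset of $(0,\infty)\times\Rs$, the velocity and a H\"older norm of $\omega$ are bounded.
\item[(P3)] Estimates \eqref{tight} and \eqref{init} hold with $\eps=0$.
\item[(P4)] The distribution $\Delta|\omega|-\div(u|\omega|)-\partial_t|\omega|$ is a nonnegative measure on $(t_1,t_2)\times\Rs$, of mass at most $\|\omega(t_1)\|_1-\|\omega(t_2)\|_1$.
\item[(P5)] If $0<\kappa<2$, then $\omega(t)\prec\|\omega(t_0)\|_1G(t-t_0)$ for $0\le t_0<t$.
\end{itemize}
\end{proposition}

\begin{proof}
Use \eqref{A} if $\kappa<2$ and \eqref{B} if $\kappa\ge2$, and apply Lemma \ref{lem:comp} to $f_\eps=\omega_\eps$. Since $H_\varphi$ is bounded, convergence in $C([0,T];L^1)$ allows us to pass to the limit in the weak formulation. System \eqref{A} conserves $\int\omega_\eps$, so $\gamma\equiv0$ when $\kappa<2$. The listed properties hold for $\omega_\eps$, by the above lemmas and, for (P4), by Kato's inequality. They are preserved in the limit.
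\end{proof}

\section{The adjoint problem}

Let $s<\min\{\sigma,2\}$ be so close to $\min\{\sigma,2\}$ that
\[
\begin{cases}
\max\{0,1+\kappa\}<s<1&\text{if }\kappa<0,\\
\max\{1,\kappa\}<s<2&\text{if }0<\kappa<2,\\
1<s<2&\text{if }\kappa\ge2.
\end{cases}
\]
This is possible because $\sigma>\max\{0,\kappa,1+\kappa/2\}$, and $\sigma<1$ for $\kappa<0$. When $\kappa<0$ we set $a=1-s$, so that $0<a<\min\{1,|\kappa|\}$.

\begin{lemma}\label{lem:dual}
Let $\gamma\in C([0,T])$, with $\gamma=0$ if $\kappa<2$, and let $\psi\in C_c^\infty(\Rs)$. There is a classical solution of $\partial_t\varphi=\calL_{\gamma(t)}\varphi$ in $\Rs$ with $\varphi(0)=\psi$ and $|\varphi|\le\|\psi\|_\infty$, such that
\begin{equation}\label{dual}
|\nabla^k\varphi(t,x)|\le CN\,t^{-s/2}\min\{|x|,\sqrt t\}^{s-k},\qquad k=1,2,
\end{equation}
with $N=\|\psi\|_\infty$. The constant depends only on $\kappa$, $s$ and $\sup|\gamma|$. If $\kappa\ge2$, then \eqref{dual} holds also for $k=0$. If $\kappa<0$, it holds also with $N=t^{-a/2}\||x|^a\psi\|_\infty$.
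\end{lemma}

\begin{proof}
Assume $\|\psi\|_\infty=1$. Let $\varphi^\eps$ be the bounded solution in $\{r>\eps\}$, with the homogeneous Neumann condition if $\kappa<2$ and the homogeneous Dirichlet condition if $\kappa\ge2$. Then $|\varphi^\eps|\le1$, and a subsequence converges locally to a solution $\varphi$.

The coefficients are smooth in $x$ and invariant under parabolic scaling. Interior estimates therefore give \eqref{dual} for $r\ge c\sqrt t$, for any fixed $c>0$. It remains to consider the region $P=\{r<c\sqrt t\}$, with $c$ small.

\emph{Case $\kappa\ge2$.} For $w=(r/\sqrt t)^s$ we have
\[
(\partial_t-\calL_\gamma)w=\Big(\frac{s(\kappa-s)}{r^2}-\frac s{2t}\Big)w\ge0\quad\text{in }P .
\]
The maximum principle gives $|\varphi^\eps|\le c^{-s}w$ in $P\cap\{r>\eps\}$, hence \eqref{dual} for $k=0$. Interior estimates on parabolic cylinders of size comparable to $|x|$ give the cases $k=1,2$.

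\emph{Case $\kappa<2$.} We denote angular averages by a bar, and treat $\bar\varphi$ and $\varphi-\bar\varphi$ separately. The function $q=\partial_r\bar\varphi^\eps$ vanishes at $r=\eps$ and solves
\[
\partial_tq-\partial_r^2q-\frac{1-\kappa}{r}\partial_rq+\frac{1-\kappa}{r^2}q=0 .
\]
On the curve $r=c\sqrt t\ge\eps$ we have $|q|\le C/r$, by the gradient estimate up to the Neumann boundary, applied after rescaling $r$ to $1$. The above operator maps $w/r$ to
\[
\Big(\frac{(2-s)(s-\kappa)}{r^2}-\frac s{2t}\Big)\frac wr,
\]
which is nonnegative in $P$. Thus $|q|\le Cw/r$, and in the limit $|\partial_r\bar\varphi|\le Cw/r$ in $P$.

Next let $n(t,r)$ be the norm of $\varphi-\bar\varphi$ in $L^2(d\theta)$. By Wirtinger's inequality, wherever $n>0$,
\[
\partial_tn-\partial_r^2n-\frac{1-\kappa}r\partial_rn+\frac n{r^2}\le0 .
\]
This operator annihilates $r^{-1/\sigma}$ and maps $w$ to
\[
\Big(\frac{1+\kappa s-s^2}{r^2}-\frac{s}{2t}\Big)w,
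\]
which is nonnegative in $P$ because $0<s<\sigma$. Since $n$ is bounded, the maximum principle gives $n\le Cw+\eta r^{-1/\sigma}$ in $P$ for every $\eta>0$. Hence $n\le Cw$. Interior estimates for the equations of $\partial_r\bar\varphi$ and of $\varphi-\bar\varphi$ now give \eqref{dual}.

\emph{The weighted estimate for $\kappa<0$.} Let $Z=r^2+2(|\kappa|-a)t$. Then
\[
\calL_0Z^{-a/2}\le a(a+\kappa)Z^{-a/2-1}=\partial_tZ^{-a/2},\qquad\partial_rZ^{-a/2}<0 .
\]
Thus $Z^{-a/2}$ is a supersolution of the Neumann problem, and $|\varphi^\eps(t)|\le Ct^{-a/2}\||x|^a\psi\|_\infty$. The proof of \eqref{dual} used only a bound for $|\varphi^\eps|$, so we can repeat it from time $t/2$.
\end{proof}

\section{Proof of Theorem \ref{th:wp}}

Existence is contained in Proposition \ref{prop:ex}. For uniqueness we need an elementary lemma. We set
\[
J_b(f)=\sup_x\int|x-y|^{-b}|f(y)|\,dy .
\]

\begin{lemma}\label{lem:small}
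Suppose that, for $0<t\le1$, $f(t)$ belongs to a fixed compact subset of $L^1$ and $\|f(t)\|_p\le At^{1/p-1}$. If $0<b<2-2/p$, then $t^{b/2}J_b(f(t))$ is bounded and tends to zero as $t\to0$, uniformly among such $f$.
\end{lemma}

\begin{proof}
For $0<\eta<1$, split the integral at the distances $\eta\sqrt t$ and $\sqrt t/\eta$ from $x$. We get
\[
t^{b/2}J_b(f(t))\le CA\eta^{2-2/p-b}+\eta^{-b}\sup_{|E|\le\pi t/\eta^2}\int_E|f(t)|+\eta^b\|f(t)\|_1 .
\]
Let $t\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Uniqueness}

Let $(\omega_1,\gamma_1)$ and $(\omega_2,\gamma_2)$ be admissible solutions with the same data. We first assume that, for some $p>p_\kappa$,
\begin{equation}\label{kato}
\|\omega_i(t)\|_p\le Ct^{1/p-1}\qquad\text{for }0<t\le1 .
\end{equation}
We choose $s>2/p$ in Lemma \ref{lem:dual}. Set $d=\omega_1-\omega_2$, and note that $|\gamma_1-\gamma_2|\le\|d\|_1$.

Fix $t\le1$ and $\psi\in C_c^\infty(\Rs)$. Reversing time in Lemma \ref{lem:dual}, we obtain a solution of $(\partial_\tau+\calL_{\gamma_1(\tau)})\varphi=0$ with $\varphi(t)=\psi$. It satisfies \eqref{dual} with $t-\tau$ in place of $t$. Let $0<\tau_0<\tau_1<t$ and $2R<\sqrt{t-\tau_1}$, and let $\chi$ be a cut-off equal to $0$ on $B_1$ and to $1$ outside $B_2$. We set
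\[
\varphi_R=c_R+\chi(x/R)(\varphi-c_R),\qquad
c_R(\tau)=\begin{cases}\varphi(\tau,(R,0))&\text{if }\kappa<2,\\0&\text{if }\kappa\ge2.\end{cases}
\]
On $[\tau_0,\tau_1]$ the function $\varphi_R$ satisfies \eqref{dual} for $k=1,2$, uniformly in $R$. Moreover $(\partial_\tau+\calL_{\gamma_1})\varphi_R$ is supported in $\overline{B_{2R}}$ and is $O(R^{s-2})$. Its integral against $d$ is thus $O(R^{s-2/p})$, which tends to zero.

In all cases $\gamma_ic_R=\gamma_ic_R'=0$. Subtracting the identities \eqref{W} for the two solutions, we obtain, as $R\to0$,
\begin{equation}\label{duality}
\Big[\int d\,\varphi_R\Big]_{\tau_0}^{\tau_1}
=\int_{\tau_0}^{\tau_1}\Big(\langle d,\omega_1+\omega_2\rangle_{\varphi_R}+(\gamma_1-\gamma_2)\int\omega_2K\cdot\nabla\varphi_R\Big)d\tau+o(1).
\end{equation}
If we let $R\to0$, and then $\tau_0\to0$ and $\tau_1\to t$, the left hand side tends to $\int d(t)\psi$. We now bound the right hand side. Below, $\mu$ denotes a nondecreasing function with $\mu(0+)=0$, provided by Lemma \ref{lem:small}.

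\paragraph{Case $\kappa>0$.}
Here $1<s<2$. If $\|\psi\|_\infty\le1$, then \eqref{dual} implies
\[
|\nabla\varphi_R(x)-\nabla\varphi_R(y)|\le C(t-\tau)^{-s/2}|x-y|^{s-1}.
\]
Indeed, we use $k=2$ when $|x-y|\le\frac12\min\{|x|,\sqrt{t-\tau}\}$, and $k=1$ otherwise. Since also $\nabla\varphi_R(0)=0$, the integrand in \eqref{duality} is at most
\[
C(t-\tau)^{-s/2}\big(J_{2-s}(\omega_1)+J_{2-s}(\omega_2)\big)\|d\|_1 .
\]
As $2-s<2-2/p$, Lemma \ref{lem:small} shows that $X(t)=\|d(t)\|_1$ satisfies
\[
X(t)\le\mu(t)\int_0^t(t-\tau)^{-s/2}\tau^{s/2-1}X(\tau)\,d\tau\le C\mu(t)\sup_{(0,t]}X .
\]

\paragraph{Case $\kappa<0$.}
Here $\gamma_i=0$, and we set
\[
X(t)=\int|d(t)|\big(1+t^{a/2}|x|^{-a}\big).
\]
Lemma \ref{lem:small} applies with $b=a$, $b=1$ and $b=1+a=2-s$. In particular $X$ is bounded on $(0,1]$. Suppose that $|\psi|\le1$ or that $|\psi|\le t^{a/2}|x|^{-a}$. In both cases Lemma \ref{lem:dual} gives
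\[
|\nabla\varphi_R(\tau,x)|\le Ct^{a/2}(t-\tau)^{-(1+a)/2}\big(1+t^{a/2}|x|^{-a}\big).
\]
We bound the two terms of $H_{\varphi_R}$ separately, using
\[
|y|^{-a}|x-y|^{-1}\le|y|^{-1-a}+|x-y|^{-1-a}.
\]
This yields
\[
X(t)\le\mu(t)\,t^a\int_0^t(t-\tau)^{-(1+a)/2}\tau^{-(1+a)/2}X(\tau)\,d\tau\le C\mu(t)\sup_{(0,t]}X .
\]

\paragraph{Conclusion.}
In both cases $d$ vanishes on a short time interval. Condition \eqref{kato} is automatic when the origin of time is moved to any $t_0>0$. By continuity in $L^1$, the two solutions therefore agree for all times.

We remove assumption \eqref{kato} by the argument of Brezis \cite{Bre}. Let $\omega$ be any admissible solution and let $t_0>0$. By what we have proved, $\omega(t_0+\cdot)$ is the solution of Proposition \ref{prop:ex} with data $(\omega(t_0),\gamma(t_0))$. For a fixed $p>p_\kappa$ allowed in (P1), we thus have
\[
\|\omega(t)\|_p\le C(t-t_0)^{1/p-1}\|\omega(t_0)\|_1 .
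\]
Letting $t_0\to0$ gives \eqref{kato}.

Finally, (P1)--(P3) are uniform along a convergent sequence of data. The corresponding solutions are therefore relatively compact in $C([0,T];L^1)$, and uniqueness gives continuous dependence.

\subsection{Formation of the point vortex}

Let $\kappa\ge2$ and $0\not\equiv\omega^{in}\ge0$. By (P1), $\gamma$ is nondecreasing. By the strong maximum principle, $\omega>0$ in $(0,\infty)\times\Rs$.

Fix $0<t_1<t_2$. On $[t_1,t_2]$ both $\omega$ and $v=K*\omega$ are bounded. Choose $\rho$ with $\rho\sup|v|\le1$ and $\rho^2<(t_2-t_1)/2$. In $B_\rho\setminus\{0\}$ the operator $\mathcal P=\partial_t+u\cdot\nabla-\Delta$ satisfies
\[
\mathcal P(r^{-1})\ge(\kappa-2)r^{-3}\ge0,\qquad\mathcal P(t-t_1+r^2-\rho^2)\le-1-2\kappa<0 .
\]
Take $c>0$ such that $\omega\ge c(t_2-t_1)$ on $[t_1,t_2]\times\partial B_\rho$. For every $\eta>0$ the maximum principle gives
\[
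\omega+\eta r^{-1}\ge c\,(t-t_1+r^2-\rho^2)\quad\text{in }[t_1,t_2]\times(B_\rho\setminus\{0\}).
\]
Hence $\omega\ge c'>0$ in $[t_3,t_2]\times(B_\rho\setminus\{0\})$, where $t_3=(t_1+t_2)/2$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We use $\varphi=\chi(\Lambda^{-1}\log(1/r))$ in \eqref{W}. We have
\[
\calL_\gamma\varphi=\frac{\kappa\chi'}{\Lambda r^2}+\frac{\chi''}{\Lambda^2r^2}.
\]
The first term is nonnegative and has integral $2\pi\kappa$. The second term, as well as $\varphi$ and $\nabla\varphi$, tends to zero in $L^1$ as $\Lambda\to\infty$. Therefore
\[
\gamma(t_2)-\gamma(t_3)\ge2\pi\kappa c'(t_2-t_3)>0 .
\]
This completes the proof of Theorem \ref{th:wp}. \qed

\section{Proof of Theorem \ref{th:lt}}

We begin with the second moment. Let $\chi$ be as in the last paragraph and set
\[
\zeta=|x|^2\chi(|x|/\rho)\big(1-\chi(|x|/R)\big).
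\]
The functions $\calL_\gamma\zeta$ and $H_\zeta$ are bounded uniformly in $\rho$ and $R$. As $\rho\to0$ and $R\to\infty$ they converge almost everywhere to $4-2\kappa$ and to $K(x-y)\cdot(x-y)=0$, respectively. For a solution of one sign, \eqref{W} thus gives
\begin{equation}\label{moment}
\int|x|^2|\omega(t)|=\int|x|^2|\omega^{in}|+(4-2\kappa)\int_0^t\|\omega(\tau)\|_1\,d\tau .
\end{equation}

The next lemma is a quantitative form, for the profile $G$, of a rigidity argument in \cite{GGL}.

\begin{lemma}\label{lem:rigid}
Let $0<\kappa<2$ and write $G_1=G(1,\cdot)$. Let $w\ge0$ have integral one and finite second moment, and suppose $w\prec G_1$. Then $E=\int|x|^2(w-G_1)$ is nonnegative and
\[
\|w-G_1\|_1\le C_\kappa E^{\frac{2-\kappa}{4-\kappa}}.
\]
\end{lemma}

\begin{proof}
Write $G_1(x)=g(\pi|x|^2)$, so that $g$ is decreasing, and let $D_z$ be the centred disc of area $z$. For $\lambda=g(z)$,
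\[
\int_{D_z}(\lambda-w)_+\le\int(w-\lambda)_+-\int_{D_z}(w-\lambda)\le\int_{D_z}(G_1-w)=\int_{\R^2\setminus D_z}(w-G_1).
\]
The integral of the right hand side over $z>0$ is $\pi E$. For $h>0$ and $z_x=\pi|x|^2$ we have
\[
(G_1-w)_+(x)\le g(z_x)-g(z_x+h)+\frac1h\int_{z_x}^{z_x+h}(g(z)-w(x))_+\,dz .
\]
Integrating in $x$ we obtain
\[
\tfrac12\|w-G_1\|_1\le\int_0^hg+\frac{\pi E}h\le C_\kappa h^{1-\kappa/2}+\frac{\pi E}{h},
\]
and it remains to optimize in $h$.
\end{proof}

The rates in Theorem \ref{th:lt} follow at once. For $\kappa<2$ we apply Lemma \ref{lem:rigid} to $w(x)=\Gamma^{-1}t\,\omega(t,\sqrt t\,x)$. Indeed $w\prec G_1$ by (P5), and $E=I/(\Gamma t)$ by \eqref{G} and \eqref{moment}. For $\kappa>2$ we use that the left hand side of \eqref{moment} is nonnegative and that $\|\omega(t)\|_1$ is nonincreasing.

We turn to general data. Let $m=\lim_{t\to\infty}\|\omega(t)\|_1$ and
\[
\omega^\ell(t,x)=\ell^2\omega(\ell^2t,\ell x).
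\]
By uniqueness, these solutions satisfy (P1)--(P5) with constants independent of $\ell$. Consider any sequence $\ell\to\infty$. By (P1), (P2) and \eqref{tight}, a subsequence converges to some $w$ in $C_{loc}((0,\infty);L^1)$ and locally uniformly in $(0,\infty)\times\Rs$. The limit satisfies \eqref{W} for $t_1>0$, and
\begin{equation}\label{limit}
\|w(t)\|_1=m,\qquad\int_{|x|>2R}|w(t)|\le C(t/R^2)^{1/4}\quad\text{for }t\le R^2/8 .
\end{equation}
If $m=0$ there is nothing to prove, since for $\kappa<2$ this forces $\Gamma=0$. We therefore assume $m>0$.

By (P4), $|w|$ solves in $(0,\infty)\times\Rs$ a linear advection-diffusion equation with locally bounded, divergence free drift. If $w$ vanished at one point, the strong maximum principle would make it vanish at all earlier times, contrary to $m>0$. Since $(0,\infty)\times\Rs$ is connected, $w$ has one sign.

By \eqref{limit}, $\int w(t_1)\zeta\to0$ as $t_1\to0$, for fixed $\rho$ and $R$. The proof of \eqref{moment} then gives
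\begin{equation}\label{moment2}
\int|x|^2|w(t)|=(4-2\kappa)mt .
\end{equation}
For $\kappa\ge2$ this is impossible. Hence $m=0$, which proves (ii).

For $\kappa<2$, property (P5) with $t_0=\ell$ gives $\omega^\ell(1)\prec\|\omega(\ell)\|_1G(1-1/\ell)$. Hence $w(1)\prec mG_1$. By \eqref{moment2} and Lemma \ref{lem:rigid}, $|w(1)|=mG_1$. Since $w$ has one sign and $\int w(1)=\Gamma$, we get $w(1)=\Gamma G_1$. The limit does not depend on the sequence, so
\[
\|\omega(\ell^2)-\Gamma G(\ell^2)\|_1=\|\omega^\ell(1)-\Gamma G_1\|_1\longrightarrow0 .
\]
This proves (i). \qed

\section{Proof of Theorem \ref{th:app}}

Part (i) follows from the proof of Proposition \ref{prop:ex} and from uniqueness.

Let $\kappa>2$, $\omega_\eps\ge0$ and $\|\omega_\eps^{in}\|_1\le M$. We write $\omega_\eps=f_\eps+e_\eps$, where $f_\eps$ solves \eqref{L} with $j=1$, $u=u_\eps$ and datum $\omega_\eps^{in}$. Then
\[
\partial_te_\eps+\div(u_\eps e_\eps)=\Delta e_\eps+2\pi\kappa\xi_\eps f_\eps,\qquad e_\eps(0)=0,
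\]
so that $e_\eps\ge0$. By Lemma \ref{lem:comp} we may work along a sequence for which $f_\eps\to f$ in $C([0,T];L^1)$ for all $T$. Let $V_\eps=K*f_\eps$. By Lemmas \ref{lem:near} and \ref{lem:small},
\begin{equation}\label{V}
t\|V_\eps(t)\|_\infty^2\le C,\qquad\lim_{t\to0}\,\sup_\eps\,t\|V_\eps(t)\|_\infty^2=0 .
\end{equation}

We claim that $e_\eps$ concentrates at the origin. Fix $\eta\in(0,1)$ with $\eta M\le\pi(\kappa-2)$. For $\eps<\rho<1$ let $\Lambda=\log(\rho/\eps)$ and
\begin{gather*}
W(r)=(r^2+\rho^2)^{-\eta/2},\qquad\chi(r)=\min\{1,\Lambda^{-1}\log_+(r/\eps)\},\\
\Theta=\chi W,\qquad\zeta(x)=\int_0^{|x|}r\,\Theta(r)\,dr .
\end{gather*}
The function $\zeta$ vanishes in $B_\eps$, and
\[
\calL_0\zeta=(2-\kappa)\Theta+r\Theta'\le(2-\kappa)\Theta+\rho^{-\eta}\Lambda^{-1}.
\]
Let $0<|y|<|x|$ and $q=|x|/|y|$. Then
\[
0\le W(|y|)-W(|x|)\le(q^\eta-1)W(|x|)\le\eta(q-1)W(|x|)
\]
and $0\le\chi(|x|)-\chi(|y|)\le(q-1)/\Lambda$. Since $K(x-y)\cdot x=K(x-y)\cdot y$, it follows that
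\[
|H_\zeta(x,y)|\le\frac{|\Theta(|x|)-\Theta(|y|)|}{4\pi(q-1)}\le\frac{\eta\,\Theta(|x|)+\rho^{-\eta}\Lambda^{-1}}{4\pi}.
\]

Set $Y=\rho^{2-\eta}+\int\zeta e_\eps$. We denote by $o(1)$ quantities that tend to zero with $\eps$, uniformly on $[0,T]$, for fixed $\rho$. By the choice of $\eta$,
\begin{align*}
Y'&=\int e_\eps\calL_0\zeta+\langle e_\eps,e_\eps\rangle_\zeta+\int e_\eps V_\eps\cdot\nabla\zeta\\
&\le-\frac{\kappa-2}2\int\Theta e_\eps+\|V_\eps\|_\infty\int|x|\Theta e_\eps+o(1).
\end{align*}
We have $\Theta\le|x|^{-\eta}$ and $|x|^{2-\eta}\le C(\rho^{2-\eta}+\zeta)$. H\"older's and Young's inequalities give, respectively,
\[
Y'\le C\|V_\eps\|_\infty Y^{\frac{1-\eta}{2-\eta}}+o(1)
\qquad\text{and}\qquad
Y'\le C\|V_\eps\|_\infty^2Y+o(1).
\]
The first inequality and \eqref{V} show that $Y\le C\rho^{2-\eta}+o(1)$ on $[0,\rho^2]$. In the second one, \eqref{V} bounds the coefficient of $Y$ by $\frac1{4t}+C'$, with $C'$ independent of $\eps$ and $\rho$. Applying Gr\"onwall's lemma from time $\rho^2$, we find
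\[
\limsup_{\eps\to0}\,\sup_{t\le T}\int|x|^{2-\eta}e_\eps(t)\le C_T\,\rho^{3/2-\eta}.
\]
Since $\rho$ is arbitrary, the left hand side is zero, and the claim is proved.

System \eqref{A} conserves the mass. Hence $e_\eps(t)$ converges narrowly to $\gamma(t)\delta_0$, where $\gamma=\int\omega^{in}-\int f$. Consequently $K*e_\eps(t)\to\gamma(t)K$ in $L^1_{loc}$, boundedly in time. As $0\le f_\eps\le C/t$, we can pass to the limit in the equation for $f_\eps$. We find that $(f,\gamma)$ is a weak solution with data $(\omega^{in},0)$. By Theorem \ref{th:wp} it is the only one, so the whole family converges. \qed

\begin{thebibliography}{99}

\bibitem{ALT} Alvino, A., Lions, P.-L., Trombetti, G. (1990). Comparison results for elliptic and parabolic equations via Schwarz symmetrization. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 7, 37--65.

\bibitem{BA} Ben-Artzi, M. (1994). Global solutions of two-dimensional Navier--Stokes and Euler equations. Arch. Rational Mech. Anal., 128, 329--358.

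\bibitem{Bra} Bravin, M. (2019). Dynamics of a viscous incompressible flow in presence of a rigid body and of an inviscid incompressible flow in presence of a source and a sink. Doctoral dissertation, Universit\'e de Bordeaux.

\bibitem{Bre} Brezis, H. (1994). Remarks on the preceding paper by M. Ben-Artzi. Arch. Rational Mech. Anal., 128, 359--360.

\bibitem{Car} Carpio, A. (1994). Asymptotic behavior for the vorticity equations in dimensions two and three. Comm. Partial Differential Equations, 19, 827--872.

\bibitem{CS} Chemetov, N. V., Starovoitov, V. N. (2002). On a motion of a perfect fluid in a domain with sources and sinks. J. Math. Fluid Mech., 4, 128--144.

\bibitem{Del} Delort, J.-M. (1991). Existence de nappes de tourbillon en dimension deux. J. Amer. Math. Soc., 4, 553--586.

\bibitem{GGL} Gallagher, I., Gallay, Th., Lions, P.-L. (2005). On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity. Math. Nachr., 278, 1665--1672.

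\bibitem{GW} Gallay, Th., Wayne, C. E. (2005). Global stability of vortex solutions of the two-dimensional Navier--Stokes equation. Comm. Math. Phys., 255, 97--129.

\bibitem{Gui} Guillod, J. (2016). On the asymptotic stability of steady flows with nonzero flux in two-dimensional exterior domains. arXiv:1605.03864.

\bibitem{Ham} Hamel, G. (1917). Spiralf\"ormige Bewegungen z\"aher Fl\"ussigkeiten. Jahresber. Deutsch. Math.-Verein., 25, 34--60.

\bibitem{Hig} Higaki, M. (2023). Stability of planar exterior stationary flows with suction. arXiv:2302.02309.

\bibitem{Jud} Judovi\v{c}, V. I. (1964). A two-dimensional non-stationary problem on the flow of an ideal incompressible fluid through a given region. Mat. Sb., 64(106), 562--588.

\bibitem{LSU} Lady\v{z}enskaja, O. A., Solonnikov, V. A., Ural'ceva, N. N. (1968). Linear and Quasilinear Equations of Parabolic Type. American Mathematical Society.

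\bibitem{Lie} Lieberman, G. M. (1996). Second Order Parabolic Differential Equations. World Scientific.

\bibitem{Nash} Nash, J. (1958). Continuity of solutions of parabolic and elliptic equations. Amer. J. Math., 80, 931--954.

\bibitem{Puk} Pukhnachev, V. V. (2019). Problem of a point source. J. Appl. Mech. Tech. Phys., 60, 200--210.

\bibitem{Sch} Schochet, S. (1995). The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. Comm. Partial Differential Equations, 20, 1077--1104.

\end{thebibliography}

\end{document}
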